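\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoA}{Theorem A1}
\newtheorem*{TheoAA}{Theorem A2}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\diam}{\operatorname{diam}}
\def\G{\mathrm{G}}
\def\K{\mathrm{K}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\S{\mathcal{S}}
\renewcommand{\L}{\mathcal{L}}

\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}

\begin{document}

\addtolength{\parskip}{+1ex}

\title[Hypercontractivity, walls and finite subgroups]{Hypercontractivity in group von Neumann algebras: \\ walls and finite subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

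\begin{abstract}
We characterize hypercontractivity for every Markovian Poisson semigroup on a discrete group, and for the semigroups given by actions on CAT(0) cube complexes. The only obstruction comes from subgroups which are too large for their diameter. For word lengths, these subgroups determine the optimal $L_2 \to L_q$ time up to an absolute factor. No assumption on growth, finite generation or dimension is needed. For every real $q \ge 3$ we obtain the time $\frac12 \log(q-1)$ for all free actions on cube complexes, and it is the optimal time for all finitely generated torsion free groups with a Markovian Poisson semigroup and no odd loops. On the other hand, we construct virtually free groups without 3-loops whose optimal time is arbitrarily large. This answers in the negative a question of Junge, Palazuelos, Parcet and Perrin.
\end{abstract}

\maketitle

\section*{{\bf Introduction and main results}}

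Let $f$ be a polynomial of degree $k$ in independent random signs. Bonami's inequality \cite{Bo} states that $\|f\|_q \le (q-1)^{k/2} \|f\|_2$ for $q \ge 2$, no matter how many variables are involved. On the Fourier side the degree is the word length of $\Z_2^n$, so the size of the balls is irrelevant for this group. The aim of this paper is to decide for which discrete groups and word lengths an estimate of this kind survives, and with which constant.

Let $\G$ be a nontrivial discrete group with left regular representation $\lambda$. We write $\L(\G)$ for its von Neumann algebra, $\tau$ for the canonical trace and $L_p$ for the associated noncommutative spaces. A symmetric function $\psi: \G \to \R_+$ with $\psi(e)=0$ is a conditionally negative length exactly when the multipliers
$$\S_{\psi,t} f \, = \, \sum_{g \in \G} e^{-t\psi(g)} \widehat{f}(g) \lambda(g)$$
form a Markov semigroup. For $1 < p \le q < \infty$ we set
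$$t_{p,q} = \inf \big\{ t \ge 0 : \|\S_{\psi,t}\|_{p \to q} \le 1 \big\} \quad \mbox{and} \quad T(p,q) = \frac12 \log \frac{q-1}{p-1}.$$
We call $\psi$ hypercontractive when all the $t_{p,q}$ are finite. If $\psi(g)=1$, testing on $\mathbf{1} + \varepsilon(\lambda(g) + \lambda(g)^*)$ gives $t_{p,q} \ge T(p,q)$, see \cite{JPPP}. For a word length, $\S_{\psi,t}$ is called the Poisson semigroup, and an $m$-loop is a closed path of length $m$ without backtracking in the Cayley graph.

The identity $t_{p,q} = T(p,q)$ goes back to Bonami for $\Z_2^n$ and to Weissler \cite{We} for $\Z$. It was extended to free products of copies of $\Z_2$ in \cite{JPPPR}. Junge, Palazuelos, Parcet and Perrin \cite{JPPP} proved it for $p=2$ and even $q$ in several free, triangular and cyclic groups, with computer assistance. For free groups, Ricard and Xu \cite{RX} reached $p=2$ and $q \ge 4 - \varepsilon_0$. Recently Xie and Zhang \cite{XZ2} settled all exponents, using a cubic majorant of Frank and Ivanisvili \cite{FI}. Yao \cite{Y2} gave another proof and also treated crossed products by cyclic groups. The groups $\Z_n$ with $n \ge 4$ were settled in \cite{XZ1,Y1}.

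These results concern particular families, whereas the problem posed in \cite{JPPP} is a general one. It is shown there that 3-loops prevent the expected time, and it is asked whether they are the only obstruction among subadditive lengths with a spectral gap. The general sufficient condition \cite[Theorem B]{JPPP} requires exponential growth, and its constant deteriorates with the growth rate. We shall see that growth is not the relevant quantity. We consider two classes of lengths:
\begin{itemize}
\item[$\bullet$] \emph{Word lengths}, for any symmetric generating set $\mathrm{S}$, finite or not, provided they are conditionally negative.

\item[$\bullet$] \emph{Cubical lengths} $\psi(g) = d(o,go)$. Here $\G$ acts on a CAT(0) cube complex, $o$ is a vertex with trivial stabilizer and $d$ is the combinatorial metric. The complex may be infinite-dimensional and locally infinite.
\end{itemize}
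Say that a subgroup $\K$ is bounded when $\diam_\psi \K = \sup_{k \in \K} \psi(k) < \infty$, and define
$$\kappa \, = \, \kappa(\G,\psi) \, = \, \sup \Big\{ \frac{\log |\K|}{\diam_\psi \K} \, : \, \K \neq \{e\} \mbox{ a bounded subgroup} \Big\}.$$
Thus $\kappa = 0$ when there is no such subgroup, and $\kappa = \infty$ when one of them is infinite. Let us also set
$$\Theta(q) \, = \, \frac12 \log(q-1) + \kappa \Big( \frac12 - \frac1q \Big).$$

\begin{TheoA}
For any conditionally negative word length $\psi$ on any group, the following are equivalent:
\begin{itemize}
\item[i)] $\S_{\psi,t}: L_p \to L_q$ is bounded for some $t>0$ and some $1<p<q<\infty$.
\item[ii)] $\psi$ is hypercontractive.
\item[iii)] $\kappa(\G,\psi) < \infty$.
\end{itemize}
Moreover, we have $\frac12 \Theta(q) \le t_{2,q} \le 61 \, \Theta(q)$ for all $q > 2$, and $t_{p,q} \le (62 + 30 \kappa) \, T(p,q)$ for all $1 < p < q < \infty$.
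\end{TheoA}

If $\G$ is torsion free and $\mathrm{S}$ is finite, then $\kappa = 0$. Hence one absolute constant serves for all these groups and generating sets at once. For cubical lengths we can be much more precise. Let $C_{\mathrm{LS}}$ be the best constant in the logarithmic Sobolev inequality
$$\tau(f^2 \log f^2) - \|f\|_2^2 \log \|f\|_2^2 \, \le \, C_{\mathrm{LS}} \sum_{g \in \G} \psi(g) |\widehat{f}(g)|^2 \qquad (f \in \L(\G)_+).$$

\begin{TheoAA}
Conditions {\rm i)--iii)} are also equivalent for any cubical length. In that case, we have for all $q \ge 3$
$$\kappa \Big( \frac12 - \frac1q \Big) \le t_{2,q} \le \kappa \Big( \frac12 - \frac1q \Big) + \frac12 \log(q-1) \quad \mbox{and} \quad \kappa \le C_{\mathrm{LS}} \le \kappa + 3 \log 2.$$
\end{TheoAA}

The term in $\kappa$ only comes from subgroups which fix a vertex. When there are none, Bonami's inequality holds with its original constant.

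\begin{TheoB}
Assume that one of the following conditions holds:
\begin{itemize}
\item[a)] $\psi$ is a cubical length and $\G$ acts freely on the vertices.
\item[b)] $\G$ is torsion free and $\psi$ is a conditionally negative word length for a finite generating set, without odd loops.
\end{itemize}
Then, for every real $q \ge 3$
\begin{equation} \label{Bonami} \tag{B}
\|f\|_q^2 \, \le \, \sum_{g \in \G} (q-1)^{\psi(g)} |\widehat{f}(g)|^2.
\end{equation}
If $\psi$ takes the value $1$, as it always does in {\rm b)}, then
$$t_{p,q} = T(p,q) \quad \mbox{for} \quad p \in (1,\tfrac32] \cup \{2\} \ \mbox{ and } \ q \in \{2\} \cup [3,\infty).$$
For all other exponents $t_{p,q} \le \beta \, T(p,q)$, with $\beta = \frac32 \log 2 < 1.04$.
\end{TheoB}

This covers surface groups, all nonpositively curved cube complexes with one vertex, and groups without rapid decay like Thompson's group $F$. We have not been able to remove the factor $\beta$ for the remaining exponents. In particular, for free groups \cite{XZ2} is stronger than Theorem B.

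Our last result gives negative answers to two questions in \cite{JPPP}. The first is the optimal time problem recalled above. The second asks whether every group with the Haagerup property has a Poisson-like length; such lengths are required in particular to be conditionally negative and of at most exponential growth.

\begin{TheoC}
We have:
\begin{itemize}
\item[i)] For odd $n \ge 3$, the virtually free group $\Z_n * \F_{(n-1)/2}$ has a finite generating set with a conditionally negative word length, all of whose loops are even and of length at least $6$, such that
$$t_{p,q} \, \ge \, \frac12 \Big( \frac1p - \frac1q \Big) \log n.$$
In particular, $t_{2,4} > T(2,4)$ for $n \ge 83$.

\item[ii)] There is a finitely generated amenable group on which no conditionally negative length is hypercontractive or has at most exponential growth.
\end{itemize}
\end{TheoC}

The method is presented in Section \ref{Method}. We differentiate the $q$-norm along the semigroup and bound the derivative by the gradient form, which is a sum of squares indexed by halfspaces. Each piece is supported in a halfspace, so its degree drops when we move the base point into that halfspace. This sets up an induction on the degree, provided we allow two independent base points which need not belong to the same orbit. No ball is ever counted. To reach word lengths, we show that each conditionally negative one is within an absolute factor of a cubical length.

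Several ingredients have precedents. Lemma \ref{Trace} is a mean value trace inequality of the kind used in matrix concentration \cite{HT}; see also \cite{GJXZ} for noncommutative $L_p$ Poincar\'e inequalities. Differentiation along the Poisson semigroup is used in \cite{Y2}. The expansion of the gradient form over walls comes from Haagerup's cocycle \cite{Ha}, and estimates on cube complexes depending on the dimension appear in \cite{CR}. Root lattices were applied to graph metrics by Terwilliger and Deza \cite{TD}. The bipartite case of Proposition \ref{Cubulation} is the theorem of Roth and Winkler \cite{RW}, recently used for Poisson semigroups by Wirth \cite{Wi}. The use of expanders in Theorem C ii) is borrowed from the study of Hilbert space compression \cite{ADS,OO}.

\section{{\bf The halfspace method}} \label{Method}

\subsection{Notation}

Let $Y$ be the vertex set of a CAT(0) cube complex with the combinatorial metric $d$, and let $\G$ act on it by automorphisms. Each hyperplane splits $Y$ into two halfspaces. We need two standard facts \cite{Ch,Sa}.
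\begin{itemize}
\item[(H1)] The distance $d(x,y)$ is the number of halfspaces which contain $y$ but not $x$. Consequently
$$\frac12 \big( d(u,x) + d(u,y) - d(x,y) \big) \, = \, \big| \big\{ H : u \notin H, \ x,y \in H \big\} \big|.$$

\item[(H2)] If $u$ lies outside a halfspace $H$, its nearest point $u_H \in H$ satisfies
$$d(u,y) = d(u,u_H) + d(u_H,y) \quad \mbox{for all} \quad y \in H.$$
\end{itemize}
By (H1), $d$ is the square of a Hilbertian metric. Hence the kernels $e^{-s d(x,y)}$ are positive definite for $s \ge 0$, by Schoenberg's theorem. Write $[x,y]$ for the set of vertices on geodesics from $x$ to $y$, and $\G_z$ for the stabilizer of $z$. Define
$$m(x,y) \, = \, \max \big\{ |\G_z| : z \in [x,y] \big\} \in \{1,2,\ldots,\infty\}.$$
We allow coefficients in a finite von Neumann algebra $\N$ with a faithful normal tracial state $\tau_\N$. A polynomial is a finite sum $f = \sum_g a_g \otimes \lambda(g)$ with $a_g \in \N$.

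\subsection{Aim of the method}

All our upper bounds follow from the next inequality, where the sum runs over the support of $f$.

\begin{theorem} \label{Main}
If $3 \le q < \infty$ and $u,v \in Y$, every polynomial satisfies
$$\Big\| \sum_g a_g \otimes \lambda(g) \Big\|_q^2 \, \le \, \sum_g (q-1)^{d(u,gv)} \, m(u,gv)^{1 - \frac2q} \, \|a_g\|_q^2.$$
\end{theorem}

For the rest of this section we fix $q \ge 3$ and put $\varphi(a) = a|a|^{q-2}$ for $a \in \R$.

\subsection{A trace inequality}

\begin{lemma} \label{Trace}
Let $\sigma$ be a finite normal trace on a von Neumann algebra $\M$. Let $U: \M \to \M$ be normal, unital and positive, with $\sigma(xU(y)) = \sigma(U(x)y)$ for all $x,y$. If $B = \mathrm{id} - U$ and $x = x^*$, then
$$\sigma \big( \varphi(x) B(x) \big) \, \le \, \frac12 \, \sigma \Big( \varphi'(x) \big[ xB(x) + B(x)x - B(x^2) \big] \Big).$$
\end{lemma}

\dem The function $(E,F) \mapsto \sigma(1_E(x) U(1_F(x)))$ is nonnegative and symmetric on pairs of Borel sets. Thus there is a symmetric positive measure $\nu$ on the square of the spectrum of $x$ such that
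$$\sigma \big( h(x) U(k(x)) \big) = \int h(a) k(b) \, d\nu(a,b)$$
for continuous $h$ and $k$. Since $q \ge 3$, the derivative $\varphi'(a) = (q-1)|a|^{q-2}$ is convex. Its mean over an interval is therefore at most the mean of its values at the endpoints, that is
$$(a-b)\big(\varphi(a) - \varphi(b)\big) \, \le \, \frac12 (a-b)^2 \big( \varphi'(a) + \varphi'(b) \big).$$
Using the symmetry of $\nu$ twice, we get
\begin{align*}
\sigma \big( \varphi(x) B(x) \big) & = \frac12 \int (a-b)\big(\varphi(a) - \varphi(b)\big) \, d\nu \ \le \ \frac12 \int \varphi'(a) (a-b)^2 \, d\nu \\
& = \frac12 \, \sigma \Big( \varphi'(x) \big[ x^2 - xU(x) - U(x)x + U(x^2) \big] \Big).
\end{align*}
In the last step we used that $\varphi'(x)$ commutes with $x$. The expression in brackets equals $xB(x) + B(x)x - B(x^2)$. \fin

\subsection{The differential inequality}

Fix $u,v \in Y$ and put $\ell(g) = d(u,gv)$. Given a polynomial $f = \sum_g a_g \otimes \lambda(g)$ and a halfspace $H$, define
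$$f_t = \sum_g e^{-t\ell(g)} a_g \otimes \lambda(g), \quad R_H f = \sum_{gv \in H} a_g \otimes \lambda(g), \quad L_H f = \sum_{g^{-1}u \in H} a_g \otimes \lambda(g).$$
By (H1), only finitely many terms are nonzero in the sums below.

\begin{lemma} \label{Differential}
If $f \neq 0$, we have for $t > 0$
$$- \frac{d}{dt} \|f_t\|_q^2 \, \le \, (q-1) \Big( \sum_{H \not\ni u} \|R_H f_t\|_q^2 + \sum_{H \not\ni v} \|L_H f_t\|_q^2 \Big).$$
\end{lemma}

\dem Let $\M = M_2 \otimes \N \bar\otimes \L(\G)$ with the trace $\sigma = \mathrm{Tr} \otimes \tau_\N \otimes \tau$. Put $y_1 = u$ and $y_2 = v$. On polynomials, define
$$A \big( e_{ij} \otimes a \otimes \lambda(g) \big) \, = \, d(y_i, g y_j) \, e_{ij} \otimes a \otimes \lambda(g).$$
Regard $\M$ as an algebra of $\N$-valued matrices indexed by $\{1,2\} \times \G$. Then $U_s = e^{-sA}$ is the restriction of the Schur multiplier with kernel
$$\big( (i,g),(j,h) \big) \mapsto \exp \big( - s \, d(g^{-1}y_i, h^{-1}y_j) \big).$$
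This kernel is positive definite and equals $1$ on the diagonal, so $U_s$ is normal, unital and completely positive. It is symmetric for $\sigma$ because $d(y_i,gy_j) = d(y_j,g^{-1}y_i)$. Apply Lemma \ref{Trace} to $U_s$, divide by $s$ and let $s \to 0$. For every self-adjoint polynomial $x \in \M$ we obtain
\begin{equation} \label{Gradient}
\sigma \big( \varphi(x) A(x) \big) \le \sigma \big( \varphi'(x) \Gamma(x) \big) \quad \mbox{with} \quad \Gamma(x) = \frac12 \big( xA(x) + A(x)x - A(x^2) \big).
\end{equation}

Take $x = e_{12} \otimes f + e_{21} \otimes f^*$. Then $\Gamma(x)$ is a diagonal $2 \times 2$ matrix. Since $d(v,g^{-1}hv) = d(gv,hv)$, property (H1) gives
\begin{align*}
\Gamma(x)_{22} & = \sum_{g,h} \frac{d(u,gv) + d(u,hv) - d(gv,hv)}{2} \ a_g^* a_h \otimes \lambda(g^{-1}h) \\ & = \sum_{H \not\ni u} (R_H f)^* (R_H f).
\end{align*}
Similarly, $d(u,gh^{-1}u) = d(g^{-1}u,h^{-1}u)$ and $d(u,gv) = d(v,g^{-1}u)$ yield
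$$\Gamma(x)_{11} \, = \, \sum_{H \not\ni v} (L_H f) (L_H f)^*.$$
The matrix $\varphi'(x)$ is diagonal, with entries $(q-1)|f^*|^{q-2}$ and $(q-1)|f|^{q-2}$. By \eqref{Gradient} and H\"older's inequality
\begin{equation} \label{Holder}
\sigma \big( \varphi(x) A(x) \big) \, \le \, (q-1) \|f\|_q^{q-2} \Big( \sum_{H \not\ni u} \|R_H f\|_q^2 + \sum_{H \not\ni v} \|L_H f\|_q^2 \Big).
\end{equation}
Finally, $x_t = U_t x$ is the matrix associated to $f_t$. We have $\sigma(|x_t|^q) = 2 \|f_t\|_q^q$ and $\frac{d}{dt} \sigma(|x_t|^q) = - q \, \sigma(\varphi(x_t) A(x_t))$. Therefore
$$- \frac{d}{dt} \|f_t\|_q^2 \, = \, \|f_t\|_q^{2-q} \, \sigma \big( \varphi(x_t) A(x_t) \big),$$
and it remains to apply \eqref{Holder} to $f_t$. \fin

\subsection{Proof of Theorem \ref{Main}}

We argue by induction on the maximum $n$ of $\ell(g) = d(u,gv)$ over the support of $f$, for all pairs $(u,v)$ simultaneously. Put
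$$w(g) \, = \, (q-1)^{\ell(g)} \, m(u,gv)^{1-\frac2q} \, \|a_g\|_q^2.$$
We may assume that $f \neq 0$ and that $w$ is finite on its support.

If $n=0$, then $f$ is supported by $\{g : gv = u\}$, which has $|\G_u| = m(u,u)$ elements. The map $(a_g) \mapsto \sum a_g \otimes \lambda(g)$ is a contraction $\ell_1(L_\infty) \to L_\infty$ and $\ell_2(L_2) \to L_2$. By interpolation it is a contraction $\ell_{q'}(L_q) \to L_q$. H\"older's inequality then gives $\|f\|_q^2 \le |\G_u|^{1-2/q} \sum_g \|a_g\|_q^2$, as required.

Let $n \ge 1$ and consider a halfspace $H \not\ni u$. If $gv \in H$, property (H2) shows that
$$d(u_H,gv) \le \ell(g) - 1 \quad \mbox{and} \quad [u_H,gv] \subset [u,gv].$$
Thus the induction hypothesis applies to $R_H f_t$ with the pair $(u_H,v)$, and gives
$$\|R_H f_t\|_q^2 \, \le \, \frac{1}{q-1} \sum_{gv \in H} e^{-2t\ell(g)} w(g).$$
If $H \not\ni v$ and $g^{-1}u \in H$, then $v_H \in [v,g^{-1}u]$. Hence $d(u,gv_H) \le \ell(g) - 1$ and $[u,gv_H] \subset [u,gv]$. The induction hypothesis for the pair $(u,v_H)$ gives
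$$\|L_H f_t\|_q^2 \, \le \, \frac{1}{q-1} \sum_{g^{-1}u \in H} e^{-2t\ell(g)} w(g).$$
By (H1), each $g$ occurs for exactly $\ell(g)$ halfspaces of the first kind and $\ell(g)$ of the second kind. Lemma \ref{Differential} now yields
$$- \frac{d}{dt} \|f_t\|_q^2 \, \le \, \sum_g 2 \ell(g) e^{-2t\ell(g)} w(g).$$
Integrating over $(0,\infty)$ we find $\|f\|_q^2 \le \|f_\infty\|_q^2 + \sum_{\ell(g) > 0} w(g)$, where $f_\infty$ is the part of $f$ supported by $\{\ell = 0\}$. The case $n=0$ bounds $\|f_\infty\|_q^2$ by the remaining terms. \fin

\section{{\bf Optimal time estimates}} \label{Optimal}

\subsection{Bounded subgroups}

We begin with the lower bounds, which hold for every conditionally negative length.

\begin{lemma} \label{Lower}
Let $\K$ be a bounded subgroup with $\diam_\psi \K = D$.
\begin{itemize}
\item[i)] If $\|\S_{\psi,t}\|_{p \to q} \le C$ with $p<q$, then $(\frac1p - \frac1q) \log |\K| \le tD + \log C$.
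\item[ii)] If $C_{\mathrm{LS}} < \infty$, then $\log |\K| \le C_{\mathrm{LS}} \, D$.
\end{itemize}
In both cases $\K$ is finite.
\end{lemma}

\dem Let $P \in \L(\K) \subset \L(\G)$ be a projection of trace $\delta > 0$. By Plancherel's theorem and H\"older's inequality
$$e^{-tD} \delta \, \le \, \tau \big( P \, \S_{\psi,t}(P) \big) \, \le \, C \|P\|_p \|P\|_{q'} \, = \, C \delta^{1 + \frac1p - \frac1q}.$$
Likewise, the logarithmic Sobolev inequality for $P$ gives $\delta \log(1/\delta) \le C_{\mathrm{LS}} D \delta$. If $\K$ were infinite, $\L(\K)$ would be infinite-dimensional and $\delta$ could be taken arbitrarily small, which is impossible. So $\K$ is finite, and we take $P = |\K|^{-1} \sum_{k \in \K} \lambda(k)$, for which $\delta = 1/|\K|$. \fin

Word lengths and cubical lengths are at least $1$ outside the identity. For them, Lemma \ref{Lower} proves the implication i) $\Rightarrow$ iii) in Theorems A1 and A2, together with
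\begin{equation} \label{LowerBounds}
t_{p,q} \ge \kappa \Big( \frac1p - \frac1q \Big) \quad \mbox{and} \quad C_{\mathrm{LS}} \ge \kappa.
\end{equation}
The implication ii) $\Rightarrow$ i) is trivial.

\subsection{Proof of Theorem A2}

Let $\psi(g) = d(o,go)$ and assume that $\kappa < \infty$. If $k$ fixes a vertex $z$, then $\psi(k) \le 2d(o,z)$. Hence $\log |\G_z| \le 2 \kappa \, d(o,z)$. The same bound for the conjugate subgroup $\G_{g^{-1}z}$ reads $\log |\G_z| \le 2\kappa \, d(go,z)$. Averaging the two bounds for $z \in [o,go]$ we obtain
$$m(o,go) \le e^{\kappa \psi(g)}.$$
Theorem \ref{Main} with $u=v=o$ and scalar coefficients now gives
\begin{equation} \label{Weighted}
\|f\|_q^2 \, \le \, \sum_{g \in \G} e^{2 \Theta(q) \psi(g)} |\widehat{f}(g)|^2 \qquad (q \ge 3).
\end{equation}
By density of the polynomials, $t_{2,q} \le \Theta(q)$. In particular $t_{2,3} \le \frac12 \log 2 + \frac{\kappa}{6}$. According to Appendix A, $\psi$ is hypercontractive and $C_{\mathrm{LS}} \le 6 t_{2,3} \le 3 \log 2 + \kappa$. The lower bounds are in \eqref{LowerBounds}. \fin

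\subsection{Proof of Theorem A1}

The following comparison is proved in Appendix B.

\begin{proposition} \label{Cubulation}
Let $|\cdot|$ be a conditionally negative word length on $\G$. Then there is a cubical length $\psi_0$ such that
$$|g| \le \psi_0(g) \le 58 \, |g| \quad \mbox{for all} \quad g \in \G.$$
If there are no odd loops, then $|\cdot|$ itself is cubical.
\end{proposition}

Assume that $\kappa = \kappa(\G,|\cdot|)$ is finite. The two lengths have the same bounded subgroups, and diameters are larger for $\psi_0$. Thus $\kappa(\G,\psi_0) \le \kappa$. Applying \eqref{Weighted} to $\psi_0$ and using $\psi_0 \le 58 |\cdot|$, we get $t_{2,q} \le 58 \, \Theta(q)$ for $q \ge 3$. By Appendix A
$$t_{p,q} \, \le \, 3 \, t_{2,3} \, T(p,q) \, \le \, (87 \log 2 + 29 \kappa) \, T(p,q) \, \le \, (62 + 30\kappa) \, T(p,q),$$
which also proves iii) $\Rightarrow$ ii). For $2<q<3$ we use Appendix A again, together with the elementary inequality $\log(q-1) \ge 4(\frac12 - \frac1q)$. This gives
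$$t_{2,q} \, \le \, 6 \Big( \frac12 - \frac1q \Big) t_{2,3} \, \le \, 58 \, (3 \log 2 + \kappa) \Big( \frac12 - \frac1q \Big) \, \le \, 58 \beta \, \Theta(q) \, \le \, 61 \, \Theta(q).$$
Finally, $t_{2,q}$ dominates each of the two terms in $\Theta(q)$, by $t_{2,q} \ge T(2,q)$ and \eqref{LowerBounds}. Hence $t_{2,q} \ge \frac12 \Theta(q)$. \fin

\subsection{Proof of Theorem B}

Condition b) implies a). Indeed, the word length is cubical by Proposition \ref{Cubulation}. Vertex stabilizers are bounded subgroups. They are finite because balls are finite, and so they are trivial.

Under a) we have $m \equiv 1$, and \eqref{Bonami} is Theorem \ref{Main} with $u=v=o$. Thus $t_{2,q} \le T(2,q)$ for $q \ge 3$, and trivially for $q=2$. Since the semigroup is self-adjoint, duality gives $t_{p,2} \le T(2,p') = T(p,2)$ for $p \le \frac32$ and for $p=2$. Composing,
$$t_{p,q} \, \le \, T(p,2) + T(2,q) \, = \, T(p,q)$$
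in the stated range. The reverse inequality holds as soon as $\psi$ takes the value $1$. For the other exponents, Appendix A gives $t_{p,q} \le 3 t_{2,3} T(p,q) \le \beta \, T(p,q)$. \fin

\subsection{Examples}

\begin{itemize}
\item[{\bf i)}] {\bf Surface groups.} With its standard generators, the fundamental group of a closed orientable surface of genus $\gamma \ge 2$ has as Cayley graph the tiling of the hyperbolic plane by $4\gamma$-gons, with $4\gamma$ of them at each vertex. This graph is also the Cayley graph of a Coxeter group, so its metric is conditionally negative \cite{BJS}. The surface group is torsion free and the graph is bipartite. Hence Theorem B gives the optimal time.

\item[{\bf ii)}] {\bf Cube complexes with one vertex.} The fundamental group of such a nonpositively curved complex acts freely and transitively on the vertices of the universal cover. Its word length thus satisfies a) and takes the value $1$. This includes $\F_\infty$ and the lattices acting simply transitively on the vertices of a product of trees \cite{BM}.

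\item[{\bf iii)}] {\bf Groups without rapid decay.} Diagram groups act freely on CAT(0) cube complexes \cite{Fa}, so they satisfy \eqref{Bonami}. This applies to Thompson's group $F$, whose complex is infinite-dimensional and which fails rapid decay because it contains $\Z \wr \Z$.
\end{itemize}

\section{{\bf Counterexamples}} \label{Counter}

\subsection{Proof of Theorem C i)}

Write $n = 2r+1$ and $\G = \K * \F_r$. Here $\K = \langle c \rangle$ is cyclic of order $n$, and $\F_r$ is free on $a_1, \ldots, a_r$. Define
$$b_j = a_j^{-1} c^j \quad \mbox{and} \quad \mathrm{S} = \big\{ a_j^{\pm 1}, b_j^{\pm 1} : 1 \le j \le r \big\}.$$
This set generates $\G$, since $a_j b_j = c^j$. For each coset $C = x\K$, let $\Sigma_C$ be the subgraph of the Cayley graph formed by the paths
$$y, \ y a_j, \ y c^j \qquad (y \in C, \ 1 \le j \le r).$$
Every pair of distinct points of $C$ equals $\{y,yc^j\}$ for exactly one $(y,j)$. So $\Sigma_C$ is the complete graph on $C$ with each edge subdivided once. Moreover, every edge of the Cayley graph lies in exactly one $\Sigma_C$.

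Consider the incidence graph between the elements of $\G$ and the pieces $\Sigma_C$. It is the Bass--Serre tree of the graph of groups with two vertices, carrying $\{e\}$ and $\K$, joined by $r+1$ edges with trivial groups. Since it is a tree, every simple cycle lies in one piece, and
$$|g^{-1}h| \, = \, \sum_C d_C \big( p_C(g), p_C(h) \big).$$
Here $d_C$ is the path metric of $\Sigma_C$ and $p_C$ is the nearest point projection onto it.

The piece $\Sigma_C$ is isometric to the family of subsets of $C$ with one or two elements, equipped with the Hamming distance. Hence the word metric embeds isometrically in $\ell_1$ and is conditionally negative. The pieces are bipartite of girth $6$, so the same holds for the Cayley graph. Finally, all nontrivial elements of $\K$ have length $2$, so $\kappa \ge \frac12 \log n$. The assertion follows from \eqref{LowerBounds}. Note that $\frac18 \log n > \frac12 \log 3$ for $n > 81$. \fin

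\subsection{Proof of Theorem C ii)}

Choose finite groups $\K_n$ with $\log |\K_n| \ge n^3$ and symmetric generating sets $\mathrm{S}_n$ of bounded size, such that the Cayley graphs have a uniform spectral gap $\varepsilon > 0$. For instance, take $\mathrm{SL}_3(\Z/p_n\Z)$ with elementary matrices and large primes $p_n$. On the amenable group $\mathrm{H} = \bigoplus_n \K_n$, consider the weighted word length $\rho$ in which the elements of $\mathrm{S}_n$ have weight $n$. Its balls grow at most exponentially.

A theorem of Olshanskii and Osin \cite{OO} states that an amenable group with such a length embeds in a finitely generated amenable group $\G$ whose word length restricts to a function bi-Lipschitz equivalent to $\rho$.

Let $\psi$ be any conditionally negative length on this $\G$, and write $\psi(g) = \|b(g)\|^2$ for a cocycle $b$. As $\sqrt{\psi}$ is subadditive, we have $\psi \le C n^2$ on $\mathrm{S}_n$, with $C$ independent of $n$. The Poincar\'e inequality on $\K_n$ applied to $b$ shows that the mean of $\psi$ over $\K_n$ is at most $Cn^2/\varepsilon$. Averaging $\psi(k) \le 2\psi(h) + 2\psi(h^{-1}k)$ over $h \in \K_n$, we obtain
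$$\diam_\psi \K_n \le 4Cn^2/\varepsilon \quad \mbox{while} \quad \log |\K_n| \ge n^3.$$
Thus the $\psi$-balls admit no exponential bound. By Lemma \ref{Lower}, no $\S_{\psi,t}$ is bounded from $L_p$ to $L_q$ with $p<q$. \fin

\subsection{Comments}

\subsubsection{On the exponent $3$}

The assumption $q \ge 3$ is used only for the convexity of $\varphi'$ in Lemma \ref{Trace}. It allows us to treat left and right multiplication separately. For $2<q<3$ the derivative is concave on $\R_+$ and that step fails. We do not know whether \eqref{Bonami} holds in this range for all free actions.

\subsubsection{Tensor products}

Assume a) or b) in Theorem B and let $V: L_2(\N) \to L_q(\N)$ be any contraction, with $q \ge 3$. Applying Theorem \ref{Main} to the coefficients $e^{-t\psi(g)} V(a_g)$, which may be approximated in $L_q$ by bounded ones, we see that $V \otimes \S_{\psi,t}$ is an $L_2 \to L_q$ contraction for $t \ge T(2,q)$.

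\subsubsection{Other subadditive lengths}

The bounds of Theorem A1 do not extend to all subadditive conditionally negative lengths. Take the Euclidean length on $\Z^n$, for which $\kappa = 0$, and $f = \prod_j (\mathbf{1} + \lambda(e_j))$. The Fourier coefficients of $f$ are nonnegative and supported by the ball of radius $\sqrt{n}$, so
$$\|\S_{\psi,t} f\|_4 \, \ge \, e^{-t\sqrt{n}} \|f\|_4 \, = \, e^{-t\sqrt{n}} (3/2)^{n/4} \|f\|_2.$$
Hence $t_{2,4} \ge \frac{\sqrt{n}}{4} \log \frac32$. In particular, the optimal time suggested for this length in \cite[Section 3.3]{JPPP} fails for $n \ge 30$.

\section*{{\bf Appendix}}

\subsection*{A. Logarithmic Sobolev inequalities}

We recall the standard extrapolation argument. Let $\psi$ be a conditionally negative length with $t_{2,3} < \infty$, and fix $s > t_{2,3}$. The maps $\S_{\psi,zs}$ are contractions $L_2 \to L_2$ for $\mathrm{Re} \, z = 0$ and $L_2 \to L_3$ for $\mathrm{Re} \, z = 1$. By Stein's interpolation theorem
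$$\|\S_{\psi,\theta s}\|_{2 \to q} \le 1 \quad \mbox{for} \quad 2 \le q \le 3 \quad \mbox{and} \quad \theta = 6 \Big( \frac12 - \frac1q \Big).$$
Differentiation at $\theta = 0$ gives $C_{\mathrm{LS}} \le 6s$.

Conversely, Gross' theorem \cite{Gr} states that $t_{p,q} \le \frac12 C_{\mathrm{LS}} T(p,q)$ for $1 < p \le q < \infty$. It is valid for symmetric Markov semigroups on tracial algebras by \cite[Theorem 5.5]{OZ}; see \cite[Appendix A]{JPPP} for group algebras. Letting $s \downarrow t_{2,3}$, we conclude that
$$t_{2,q} \le 6 \Big( \frac12 - \frac1q \Big) t_{2,3} \quad (2 \le q \le 3), \qquad C_{\mathrm{LS}} \le 6 \, t_{2,3}, \qquad t_{p,q} \le 3 \, t_{2,3} \, T(p,q).$$

\subsection*{B. Word lengths and root lattices}

We now prove Proposition \ref{Cubulation}. Since $|\cdot|$ is conditionally negative, there is an orthogonal representation $\pi$ of $\G$ with a cocycle $b$ such that
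$$b(gh) = b(g) + \pi(g) b(h) \quad \mbox{and} \quad \|b(g) - b(h)\|^2 = 2|g^{-1}h|.$$
Call $b(gs) - b(g) = \pi(g)b(s)$, for $g \in \G$ and $s \in \mathrm{S}$, an edge vector. The edge vectors have squared norm $2$, and they form a symmetric $\pi$-invariant set. Polarization gives
\begin{equation} \label{Polar} \tag{$*$}
\big\langle b(x) - b(x'), b(y) - b(y') \big\rangle \, = \, |x^{-1}y'| + |x'^{-1}y| - |x^{-1}y| - |x'^{-1}y'|.
\end{equation}
Let $\Lambda$ be the additive group generated by the edge vectors. By \eqref{Polar}, inner products in $\Lambda$ are integers, and different edges of a geodesic have orthogonal edge vectors. Therefore, $b(g)$ is a sum of $|g|$ mutually orthogonal edge vectors.

\noindent {\bf Step 1. From functionals to cubical lengths.} Let $\Phi$ be a symmetric $\pi$-invariant set of nonzero homomorphisms $\Lambda \to \Z$, such that each $x \in \Lambda$ is annihilated by all but finitely many of them. Let $Y$ be the set of finitely supported odd functions $y: \Phi \to \Z$, with the metric
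$$d(y,y') = \frac12 \sum_{\phi \in \Phi} |y(\phi) - y'(\phi)|.$$
This is a restricted product of copies of $\Z$, so it is the vertex set of a CAT(0) cube complex. The cocycle law shows that $(gy)(\phi) = y(\phi \circ \pi(g)) + \phi(b(g))$ defines an action by automorphisms. Taking $o=0$, we get
$$\psi_0(g) \, = \, d(o,go) \, = \, \frac12 \sum_{\phi \in \Phi} |\phi(b(g))|.$$
It remains to choose $\Phi$. The lower bound $\psi_0 \ge |\cdot|$ will guarantee that $o$ has trivial stabilizer.

\noindent {\bf Step 2. No odd loops.} In this case the distances from any vertex to the two ends of an edge have opposite parity. By \eqref{Polar}, the inner product of two edge vectors is even. Thus they are either orthogonal or equal up to sign. Let $\Phi$ consist of the functionals $\frac12 \langle \alpha, \cdot \rangle$, where $\alpha$ is an edge vector. Then $\psi_0(g) = |g|$.

\noindent {\bf Step 3. The general case.} Let $R = \{\alpha \in \Lambda : \|\alpha\|^2 = 2\}$. This set is invariant under the reflections in its elements. It meets each finite-dimensional subspace in a finite set, because distinct elements are at distance at least $\sqrt2$. So $R$ is a simply laced, locally finite root system.

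It splits into mutually orthogonal irreducible components $R_i$, which are permuted by $\pi$, and $\Lambda = \bigoplus_i \Z R_i$. By the classification \cite[Theorem 8.4]{LN}, a component of rank at least $9$ is isometric to
$$A_I = \{e_j - e_k\} \quad \mbox{or} \quad D_I = \{\pm e_j \pm e_k\} \qquad (j \neq k \mbox{ in } I),$$
for a finite or infinite set $I$. We define $\Phi = \bigcup_i \Phi_i$, where the elements of $\Phi_i$ vanish on the other components:
\begin{itemize}
\item[$\bullet$] If $R_i$ has rank at most $8$, then $\Phi_i = \{ \langle \alpha, \cdot \rangle : \alpha \in R_i \}$.
\item[$\bullet$] Otherwise, $\Phi_i$ consists of the coordinate functionals and their negatives.
\end{itemize}

To see that $\Phi$ is invariant, we describe the second choice intrinsically. Consider the nonzero functionals taking values in $\{0,\pm1\}$ on $R_i$. For $A_I$, these are the sums of the coordinates over a proper nonempty subset of $I$. For $D_I$, they are the signed coordinates and the functionals $\frac12 \sum_j \pm x_j$. Among them, the signed coordinates are exactly those which minimize the largest number of mutually orthogonal roots outside the kernel. This minimum is $1$ for $A_I$ and $2$ for $D_I$.

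For the upper bound, let $\alpha \in R_i$. The quantity $\frac12 \sum_\phi |\phi(\alpha)|$ equals $2$ in rank at least $9$. In rank at most $8$ it equals $2h-2 \le 58$, where $h \le 30$ is the Coxeter number. Indeed, exactly $2h-4$ roots have inner product $1$ with $\alpha$. Hence $\psi_0(g) \le 58|g|$.

For the lower bound, write $b(g)$ as a sum of $|g|$ mutually orthogonal roots. Suppose that $n_i$ of them lie in $R_i$, and let $x$ be the sum of these. If $R_i$ has rank at most $8$, each of these roots has inner product $2$ with $x$, so $\Phi_i$ contributes at least $2n_i$ to $\psi_0(g)$. Otherwise, at most two of them involve any given coordinate, so $|x_j| \le 2$ for all $j$. The contribution of $\Phi_i$ is then
$$\sum_{j \in I} |x_j| \, \ge \, \frac12 \sum_{j \in I} x_j^2 \, = \, n_i.$$
Summing over $i$, we obtain $\psi_0(g) \ge |g|$. \fin

\end{document}
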